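\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Diffraction Limit for Transferring Orbital Angular Momentum From Photons to Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how completely the orbital angular momentum of light can be transferred to a Bose-Einstein condensate by pulses that are fast compared with the atomic motion. Let $\hbar\tau$ bound the transverse impulse of the light, and let $n_0$ be the normalized column density on the beam axis. We prove that, for large $\tau$, every pulse sequence fails to give one unit of circulation to a fraction of at least $4\pi n_0/\tau^2$ of the atoms. We construct Laguerre-Gaussian Raman sequences that reach this limit and leave behind an Airy pattern. We also find the attainable limits on the efficiency at charge 2 and on the vortex fidelity at charges 1 and 2, and a bound for every higher charge. Motion and interactions are included through an error bound independent of the atom number. For the cloud and beam sizes that originally gave 53\% transfer, it guarantees more than 99\% with 25 ideal pulses in 1~$\mu$s.
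\end{abstract}

\maketitle

A Laguerre-Gaussian (LG) beam with azimuthal phase $e^{il\phi}$ carries an orbital angular momentum (OAM) of $l\hbar$ per photon \cite{allen92}. The same phase winding forces the field to vanish on the axis. Such a beam can therefore rotate a cloud of atoms, but it acts most weakly at the center, where the cloud is usually densest.

Andersen \emph{et al.} \cite{andersen06} observed the quantized transfer of OAM to a Bose-Einstein condensate (BEC) by driving a Raman transition with one LG and one Gaussian (G) beam. They made vortices of charge 1 and 2, and superpositions of vortex states. Their best efficiency was 53\%, and they concluded that the mismatch between the toroidal vortex and the initial cloud ruled out complete transfer in their arrangement. Later experiments used co-propagating beams and internal states \cite{wright08}, or ring traps, which keep the atoms away from the axis \cite{rings}.

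Theory has mostly addressed slow transfer \cite{early}. Mean-field simulations of adiabatic passage reach nearly 100\% for particular parameters, with pulses that last milliseconds, during which the atoms rearrange \cite{nandi04,mukherjee,singh26}. For fast transfer, composite pulses can correct a nonuniform Rabi frequency \cite{composite,low16}, but not at a point where it vanishes. The spot of atoms left at such a node is the basis of sub-wavelength addressing \cite{nodes}. To our knowledge, no lower bound on the loss valid for all pulse sequences has been given, and no scheme for rotating a cloud has been proved optimal.

Here, we derive such a bound for every charge and construct sequences that attain it for the two charges of Ref.~\cite{andersen06}. For charge 1 they need only one LG/G pair with a stepped relative phase. We then bound the effect of atomic motion without a mean-field approximation. The tools are the theory of extremal band-limited functions \cite{vaaler85,extremal,quadrature} and the polynomial design of composite pulses \cite{slr,low16,haah19}. All results are analytical.

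An ${\rm LG}^1_0$/G pair couples two levels through the Hamiltonian $\hbar h$, with
\begin{equation}
h=g(t)\,u(\rho)\,e^{i(\phi+\alpha)}|1\rangle\langle0|+{\rm H.c.},\quad
u=\rho\,e^{-\rho^2/w^2}.
\label{lg}
\end{equation}
Here $\bm r=(\rho,\phi)$ is the transverse position, $\alpha$ is the relative laser phase, and $w^{-2}$ is the sum of the inverse squared waists. A pulse with $\kappa=\int g\,dt$, $g\ge0$, has local area $2\vartheta$, where $\vartheta=\kappa u(\rho)$.

For the lower bound we allow any Hermitian $h(\bm r,t)$ on any number of internal or linear-momentum levels. This covers chirps, light shifts, adiabatic passage, G/G pulses and displaced beams. With $\bm e$ a transverse unit vector, define
\begin{equation}
\begin{split}
\tau&=\int dt\,\sup_{\bm r,\bm e}\|(\bm e\cdot\nabla)h\|,\\
\sigma&=\int dt\,\sup_{\bm r,\bm e}\|(\bm e\cdot\nabla)^2h\|.
\end{split}
\end{equation}
The cost of a protocol is $\hbar\tau$, the time integral of the largest optical force. For $N$ pulses of the form (\ref{lg}), differentiation gives $\tau=N\kappa$ and $\sigma\le3\tau/w$, so $\tau$ is proportional to the total pulse area.

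We first neglect transverse motion during the pulses. An atom at $\bm r$ then ends in the state $\psi(\bm r)=U(\bm r)|0\rangle$, where $U$ is the propagator of $h$. The column density $n(\bm r)$ has unit integral. We take it to be bounded, of finite extent, and continuous on the axis with value $n_0>0$. With $\psi_l(\rho)=\oint e^{-il\phi}\psi\,d\phi/2\pi$, the loss and fidelity are
\begin{equation}
\begin{split}
\epsilon_l&=\int n\,(1-\|\psi_l\|^2)\,d^2r,\\
{\cal F}_l&=\Big|\int n\,e^{-il\phi}\langle l|\psi\rangle\,d^2r\Big|^2 .
\end{split}
\end{equation}
For a round, initially nonrotating cloud, $\epsilon_l$ is the probability that an atom ends with OAM other than $l\hbar$. The fidelity is the squared overlap with the initial wave function multiplied by $e^{il\phi}$ and placed in a target level $|l\rangle$. Unlike $\epsilon_l$, it also penalizes radial phases.

Our main result concerns any family of protocols with $\tau\to\infty$ and $\sigma/\tau^2\to0$ \cite{footnote1}. Every such family obeys
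\begin{align}
\liminf\,\tau^2\epsilon_l&\ge C_l\,n_0 &&(l\ge1),\label{main1}\\
\liminf\,\tau^2(1-{\cal F}_l)&\ge8C_{l/2}\,n_0&&(l=1,2).\label{main2}
\end{align}
Here $C_{1/2}=\pi^3/6$. For integer $l$, $C_l/\pi$ is the coefficient of $x^{-2}$ in the Laurent series of $J_l(x)^{-2}$, where $J_l$ is the Bessel function. Its first values are $4$, $32/3$ and $99/5$. For $l=1,2$ each of the four bounds is attained by a sequence of LG/G pulses, so the optimal errors are asymptotically
\begin{equation}
\begin{aligned}
\epsilon_1&\simeq\frac{4\pi n_0}{\tau^2},&\quad
1-{\cal F}_1&\simeq\frac{4\pi^3n_0}{3\tau^2},\\
\epsilon_2&\simeq\frac{32\pi n_0}{3\tau^2},&
1-{\cal F}_2&\simeq\frac{32\pi n_0}{\tau^2}.
\end{aligned}
\label{optima}
\end{equation}

To prove the bounds, we first show that the matter wave is band limited near the axis. Replace $h$ by its first-order Taylor polynomial in $\bm r$. This changes $U$ by at most $\sigma\rho^2/2$, which tends to zero on every disk $\rho\le X/\tau$ with $X$ fixed. The linearized propagator is an entire function of complex $\bm r$. Only the term containing ${\rm Im}\,\bm r$ changes the norm of the state, so $\|U\|\le e^{\tau|{\rm Im}\,\bm r|}$. Hence $\psi_l$ is entire and
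\begin{equation}
\|\psi_l(\rho)\|\le e^{\tau|{\rm Im}\,\rho|}.
\label{type}
\end{equation}
Expanding $U$ in $\rho e^{i\phi}$ and $\rho e^{-i\phi}$ shows that $\psi_l$ contains only the powers $\rho^l,\rho^{l+2},\dots$.

Call $F$ \emph{admissible of order} $\nu$ if $F\ge0$ for $x\ge0$ and $F=1-x^{2\nu}f$, where $f$ is even, entire and of exponential type at most 2. By Eq.~(\ref{type}), the functions
\begin{equation}
1-\|\psi_l(x/\tau)\|^2,\qquad 1-{\rm Re}\langle l|\psi_l(2x/\tau)\rangle,
\label{two}
\end{equation}
continued analytically from real $x$, are admissible of orders $l$ and $l/2$, respectively. Both satisfy $|1-F|\le e^{2|{\rm Im}\,x|}$.

We compare them with functions $F_\nu$ that vanish at the positive zeros $j_k$ of $J_\nu$. For integer $l$ write $J_l^{-2}=\sum_{k=1}^ld_kx^{-2k}+O(1)$, and set
\begin{align}
F_l(x)&=J_l(x)^2\sum_{k=1}^ld_kx^{-2k},\label{Fl}\\
F_{1/2}(x)&=\frac{2\sin^2x}{\pi x}\int_0^\infty\frac{y^2\,dy}{(x^2+y^2)\sinh^2y}
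\label{Fhalf}
\end{align}
for $x>0$. In particular, $F_1=(2J_1/x)^2$ is the Airy pattern, and $F_2=(8J_2/x^2)^2(1+x^2/6)$. Each $F_\nu$ is $O(x^{-3})$ at infinity and has the form $1-x^{2\nu}f$ above. For integer $\nu$ this is immediate, and for $\nu=1/2$ it is shown after Eq.~(\ref{err}). Their integrals are $2\pi\int_0^\infty F_\nu\,x\,dx=C_\nu$ \cite{footnote2}.

We use the following quadrature formula \cite{quadrature}. If $\nu>-1$, and $f$ is even and entire of type at most 2 with $\int_0^\infty|f|x^{2\nu+1}dx<\infty$, then
\begin{equation}
\int_0^\infty f\,x^{2\nu+1}dx=\sum_k\frac{2j_k^{2\nu}f(j_k)}{J_\nu'(j_k)^2}.
\end{equation}
Let $F$ be admissible with $\int_0^\infty Fx\,dx$ finite, and take $f=(F-F_\nu)/x^{2\nu}$. Since $F_\nu(j_k)=0$,
\begin{equation}
2\pi\int_0^\infty F\,x\,dx=C_\nu+4\pi\sum_k\frac{F(j_k)}{J_\nu'(j_k)^2}\ge C_\nu .
\label{sumrule}
\end{equation}
The inequality is trivial if the integral diverges.

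Now take a sequence of protocols realizing the lower limit in Eq.~(\ref{main1}). By Montel's theorem, along a subsequence the first function in Eq.~(\ref{two}) converges locally uniformly to an admissible $F$. The integrand of $\epsilon_l$ is nonnegative, so we may restrict it to $\rho\le X/\tau$, where $n\to n_0$ and the linearization error vanishes. This gives $\liminf\tau^2\epsilon_l\ge2\pi n_0\int_0^XFx\,dx$. Letting $X\to\infty$ proves Eq.~(\ref{main1}).

For the fidelity, choose the phase of $|l\rangle$ to make the overlap nonnegative. Then
\begin{equation}
1-\sqrt{{\cal F}_l}=\int n\,[1-{\rm Re}(e^{-il\phi}\langle l|\psi\rangle)]\,d^2r
\label{rootF}
\end{equation}
also has a nonnegative integrand. The same argument, with $x=\tau\rho/2$, gives $\liminf\tau^2(1-\sqrt{{\cal F}_l})\ge4C_{l/2}n_0$. Along any sequence with $\tau^2(1-{\cal F}_l)$ bounded, $1+\sqrt{{\cal F}_l}\to2$, and Eq.~(\ref{main2}) follows.

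To attain the bounds we use the levels $|0\rangle,|1\rangle$ for charge 1, and $|0\rangle,|1\rangle,|1'\rangle,|2\rangle$ for charge 2. Let $m$ be the diagonal matrix of their charges $0,1,1,2$, and let $\Pi=(-1)^m$. A Hermitian matrix $K$ with $K^2=1$ and $K\Pi=-\Pi K$ couples only levels whose charges differ by one. Therefore
\begin{equation}
h=g(t)\,u(\rho)\,e^{im\phi}Ke^{-im\phi}
\label{pulse}
\end{equation}
consists entirely of LG/G couplings. For two levels it is Eq.~(\ref{lg}), and choosing $K$ means choosing $\alpha$. Each pulse adds $\kappa$ to $\tau$ and acts on $\chi=e^{-im\phi}\psi$ as $e^{-i\vartheta K}$.

We claim that $N$ such pulses can produce, up to a constant phase, any
\begin{equation}
\chi(\vartheta)=\sum_{k=-N,-N+2,\dots,N}v_k\,e^{ik\vartheta}
\label{chi}
\end{equation}
with $\|\chi\|=1$, $\chi(-\vartheta)=\Pi\chi(\vartheta)$ and $\chi(0)\propto|0\rangle$. For two levels this is known \cite{low16,haah19}, and the same recursion works for four. The symmetry gives $v_{-N}=\Pi v_N$. The coefficient of $e^{2iN\vartheta}$ in $\|\chi\|^2=1$ then gives $\langle v_N|\Pi|v_N\rangle=0$. The even and odd parts of $v_N$ thus have equal norms. The even and odd subspaces have equal dimension, so some unitary map $B$ between them sends the even part to minus the odd part. The matrix $K=B+B^\dagger$ is allowed and satisfies $Kv_{\pm N}=\mp v_{\pm N}$. In
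\begin{equation}
e^{i\vartheta K}\chi=\tfrac12e^{i\vartheta}(1+K)\chi+\tfrac12e^{-i\vartheta}(1-K)\chi
\end{equation}
the frequencies $\pm(N+1)$ are therefore absent. This vector satisfies the same conditions with $N-1$ in place of $N$. Repeating the step yields all the pulses, last to first.

It remains to choose $\chi$. Write $c=\cos\vartheta$, $S=\sin\vartheta$ and $s=S^2$. For odd $D$, let $q=P_D^{(\nu,\nu)}(c)/P_D^{(\nu,\nu)}(1)$ be a normalized Jacobi polynomial. Its square is a polynomial of degree $D$ in $s$,
\begin{equation}
Q(s)=(1-s)\prod_i(1-s/s_i)^2=1-\beta s+\dots,
\end{equation}
with $0<s_1<s_2<\dots<1$ and $\beta=D(D+2\nu+1)/(2\nu+2)$. Thus $Q\ge1+\beta|s|$ for $s\le0$, and $Q\le0$ for $s\ge1$. We also need three standard facts \cite{szego}. First, $Q\le1$ on $[0,1]$. Second, $Q\le{\rm const}\,(1+D\vartheta)^{-2\nu-1}$ for $0\le\vartheta\le\pi/2$. Third, at $\vartheta=x/D$,
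\begin{equation}
q\to\Gamma(\nu+1)(2/x)^\nu J_\nu(x)\qquad(D\to\infty),
\label{MH}
\end{equation}
locally uniformly in complex $x$. Recall also that a polynomial nonnegative for all real $s$ equals $|a(s)|^2$ for a complex polynomial $a$ of half the degree.

To minimize $\epsilon_1$, take $\nu=1$ and $N=D$. The polynomial $(1-Q)/s$ is nonnegative for all real $s$, so it equals $|a|^2$. The state
\begin{equation}
\chi=q\,|0\rangle+S\,a(s)\,|1\rangle
\label{airy}
\end{equation}
meets the conditions on Eq.~(\ref{chi}). Its local loss is $Q$, which tends to $F_1(x)$.

To minimize $\epsilon_2$, take $\nu=2$, $N=D+1$ and $L=(1+\beta s)Q$, which tends to $F_2(x)$. For large $D$ we have $L\le1$ for all real $s$. For $s\le s_1$ this follows from $0\le Q\le e^{-\beta s}$, and for $s\ge1$ from $Q\le0$. In between, $x>5$ because $J_2$ first vanishes at $5.13\ldots$. There $L-F_2\to0$ uniformly, by Eq.~(\ref{MH}) and the decay of $Q$, while $F_2\le64/x^4+32/(3x^2)<0.53$. Hence $(1-L)/s^2=|a|^2$, and
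\begin{equation}
\chi=c\,q\,|0\rangle+\sqrt{1+\beta}\,S\,q\,|1\rangle+s\,a(s)\,|2\rangle
\end{equation}
is a realizable state with local loss $L$.

To maximize ${\cal F}_1$, take $\nu=1/2$, $N=2D-1$ and
\begin{equation}
a(s)=\frac1\pi\int_0^\infty\frac{1-Q(s)/Q(-\lambda)}{s+\lambda}\,\frac{d\lambda}{\sqrt\lambda},
\end{equation}
a real polynomial of degree $D-1$. For $s>0$,
\begin{equation}
1-\sqrt s\,a=\frac{\sqrt s\,Q(s)}{\pi}\int_0^\infty\frac{d\lambda}{(s+\lambda)\sqrt\lambda\,Q(-\lambda)}.
\label{err}
\end{equation}
Since $Q(-\lambda)\ge1$, this lies between $0$ and $Q(s)$. So $1-sa^2$ is nonnegative for $s\le1$ and nonpositive for $s\ge1$, and it equals $(1-s)|b|^2$ for a polynomial $b$. The state $\chi=c\,b\,|0\rangle+S\,a\,|1\rangle$ is therefore realizable, and its vortex component has no radial phase. Substituting $\lambda=y^2/D^2$ and using Eq.~(\ref{MH}) gives $1-Sa\to F_{1/2}(x)$. The inequality $Q(-\lambda)\ge1+\beta\lambda$ gives $1-Sa\le Q/\sqrt{\beta s}$ for $0<\vartheta\le\pi/2$. Finally, $Sa$ is an odd trigonometric polynomial of degree below $2D$, bounded by 1, so $|Sa|\le e^{2|{\rm Im}\,x|}$. By Vitali's theorem its limit $1-F_{1/2}$ extends to an odd entire function of type at most 2, as used above \cite{footnote3}.

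To maximize ${\cal F}_2$, take $\nu=1$ and $N=2D$. The polynomial $Q(2-Q)$ is nonnegative on $[0,1]$. By the Markov-Luk\'acs theorem \cite{szego} it equals $a^2+s(1-s)b^2$, with real polynomials $a$ and $b$ of degrees at most $D$ and $D-1$. Then $\chi=a|0\rangle+Sc\,b|1\rangle+(1-Q)|2\rangle$ is realizable, and the bracket in Eq.~(\ref{rootF}) is $Q\to F_1(x)$.

Fix $\kappa$ so that $\vartheta\le\pi/2$ throughout the cloud, and let $N\to\infty$. In all four cases the local error tends to $F_\nu(x)$, with $x=D\kappa u(\rho)$, and is bounded by ${\rm const}\,(1+x)^{-3}$. The ratio $u/\rho$ tends to 1 on the axis and is bounded away from zero on the cloud. Dominated convergence then gives Eq.~(\ref{optima}), with the Gaussian envelopes of the beams included.

The sequence (\ref{airy}) also gives a guarantee at finite $N$. In terms of Legendre polynomials, $q=2P'_{N+1}(c)/[(N+1)(N+2)]$, so that $\int_0^1q^2dc=2/[(N+1)(N+2)]$. For example, $N=3$ gives $q=c^3-\frac34cS^2$. Three pulses with phases $(0,\alpha,0)$ leave the amplitude $c^3-(1+2\cos\alpha)cS^2$ in $|0\rangle$, so $\cos\alpha=-1/8$.

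In Ref.~\cite{andersen06} the transverse Thomas-Fermi radii were $R=30~\mu$m and $R'=21~\mu$m. The waists were 85 and $175~\mu$m, so $w=76.5~\mu$m. The Thomas-Fermi density obeys $n\le n_0(1-\rho^2/R^2)^{3/2}$, with $n_0=5/(2\pi RR')$. We take $\kappa=0.061~\mu{\rm m}^{-1}$, which makes the pulse area just under $\pi$ at $\rho=R$. For $\rho\le R$,
\begin{equation}
\begin{split}
\Big|\frac{dc}{d\rho}\Big|&\ge\kappa^2\rho\Big(1-\frac{2\rho^2}{w^2}\Big)^2\Big(1-\frac{\kappa^2\rho^2}6\Big)\\
&\ge\kappa^2\rho\,(1-\rho^2/R^2)^{\gamma}.
\end{split}
\end{equation}
The second line is Bernoulli's inequality applied to each factor, with $\gamma=4R^2/w^2+\kappa^2R^2/6<1.2$. Because $\gamma<3/2$, changing variables from $\rho$ to $c$ gives, for every odd $N$,
\begin{equation}
\epsilon_1\le\frac{4\pi n_0}{\kappa^2(N+1)(N+2)}<\frac{4.27}{(N+1)(N+2)}.
\label{finite}
\end{equation}
Here $\epsilon_1$ is simply the untransferred fraction. It is below 3.9\% for 9 pulses and 0.61\% for 25 \cite{footnote4}.

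We now restore motion and interactions, for co-propagating beams with negligible axial recoil. Let $H=H_0+\hbar\sum_ih(\bm r_i,t)$, where $H_0$ contains the kinetic energy, a nonnegative trap and a nonnegative pair potential, all independent of the level. The atoms start in $|0\rangle$, in any symmetric many-body state with column density $n$ and energy $p_0^2/2M$ per atom. Let $\epsilon$ be the fraction outside the target level after a sequence of duration $T$, and let $\epsilon^{(0)}$ be its value without motion. Then, for any number of atoms,
\begin{equation}
\big|\sqrt\epsilon-\sqrt{\epsilon^{(0)}}\big|\le\frac TM\big(\sqrt2\,\tau p_0+\hbar\tau^2+\hbar\sigma\big).
\label{motion}
\end{equation}

To see this, let $\Psi(t)$ be the exact state, $\tau_t$ the cost spent up to time $t$, and $E$ the mean of $H_0$ per atom. The Heisenberg equation gives $|\dot E|\le\sqrt2\,\hbar\dot\tau_t\|\bm p_1\Psi\|/M$. Since $\|\bm p_1\Psi\|^2\le2ME$, it follows that $\|\bm p_1\Psi\|\le p_0+\sqrt2\,\hbar\tau_t$. Let $W(\bm r_1,t)$ be the motionless propagator of atom 1 from $t$ to $T$, and let $\bar P$ project that atom off the target level. The vector $Y=\bar PW\Psi$ has norm $\sqrt{\epsilon^{(0)}}$ at $t=0$ and $\sqrt\epsilon$ at $t=T$. Because $\bar PW$ commutes with the trap and the interactions,
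\begin{equation}
i\hbar\dot Y=[H-\hbar h(\bm r_1,t)]\,Y+\bar P\,[W,\bm p_1^2/2M]\,\Psi .
\end{equation}
The first term preserves the norm, and $[W,\bm p_1^2]=2i\hbar\nabla W\cdot\bm p_1+\hbar^2\nabla^2W$. By Duhamel's formula, the first and second derivatives of $W$ along either transverse axis are bounded by $\tau-\tau_t$ and $(\tau-\tau_t)^2+\sigma$. Therefore
\begin{equation}
\begin{split}
M\Big|\frac{d\|Y\|}{dt}\Big|\le{}&\sqrt2(\tau-\tau_t)(p_0+\sqrt2\,\hbar\tau_t)\\
&+\hbar(\tau-\tau_t)^2+\hbar\sigma .
\end{split}
\end{equation}
Using $2\tau_t(\tau-\tau_t)+(\tau-\tau_t)^2\le\tau^2$ and integrating proves Eq.~(\ref{motion}). In a round trap with central interactions, the pulses (\ref{pulse}) also conserve $L_z-\hbar\sum_im_i$. Each atom moved to $|l\rangle$ thus still adds exactly $l\hbar$ to the OAM of the cloud.

For the sodium cloud above, $\hbar/M=2.76~\mu{\rm m}^2/{\rm ms}$, and the Thomas-Fermi energy gives $p_0/\hbar<1.7~\mu{\rm m}^{-1}$. With $N=25$ and $T=1~\mu$s, Eqs.~(\ref{finite}) and (\ref{motion}) give $\sqrt\epsilon<0.078+0.017$, so more than 99\% of the atoms are transferred. The Rabi frequency at $\rho=R$ is then 12.5~MHz. With $N=15$ and $T=10~\mu$s it is 0.75~MHz, and the guarantee is 95\%. These rates call for a hyperfine Raman transition, not the Bragg transition of Ref.~\cite{andersen06}. The figures assume compensated light shifts and no spontaneous emission.

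The same sequences make superpositions and higher charges. Replacing $e^{i\phi}|1\rangle$ in Eq.~(\ref{lg}) by a normalized vector $\gamma_+e^{i\phi}|+\rangle+\gamma_-e^{-i\phi}|-\rangle$ gives any superposition of counter-rotating vortices in two levels, with the same cost and the same untransferred fraction. Applying Eq.~(\ref{airy}) on each step of a ladder of $l+1$ levels gives a local loss $1-(1-Q)^l\le lQ$. Hence $\limsup\tau^2\epsilon_l\le4\pi l^3n_0$, and the $\tau^{-2}$ law of Eq.~(\ref{main1}) is attained at every charge.

If unlimited auxiliary levels and exactly linear couplings are allowed, the best limiting value of $\tau^2\epsilon_l/n_0$ is asymptotic to $\pi l^2$ for large $l$. The atoms lost are those within the radius $l/\tau$, where an impulse $\hbar\tau$ has too short a lever arm. For the lower bound, shift $\phi\to\phi-i\eta$ in the integral defining the linearized $\psi_l$. This gives $\|\psi_l\|\le\exp(\tau\rho\sinh\eta-l\eta)$. For fixed $\delta>0$ and small enough $\eta>0$, it is exponentially small in $l$ when $\tau\rho\le(1-\delta)l$.

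For the upper bound we record the position coherently, apply a conditional kick, and erase the record, as in algorithms based on phase estimation \cite{kitaev}. Use units with $\tau=1$, and write $z=\rho e^{i\phi}$. Label the levels by a complex coordinate $\xi$. Let $|0\rangle$ be a real, round, rapidly decaying wave packet $\Phi(\xi)$ with wave numbers below $\delta<1/2$. First translate it by $z$, at cost $\delta$. Next, for $|\xi|>\rho_0=l/(1-2\delta)$, imprint the phase $\Theta=l[\arg\xi+{\rm Im}(z/\xi)]$, at cost $1-2\delta$. Then undo the first step. The region $|\xi|>\rho_0$ contributes exactly charge $l$ to $\langle0|\psi\rangle$ and the rest charge 0, so
\begin{equation}
\langle0|\psi_l\rangle=\int_{|\xi|>\rho_0}\Phi(\xi-z)^2e^{i(\Theta-l\phi)}d^2\xi .
\end{equation}
With $\zeta=(z-\xi)/\xi$, the phase error is $l\,{\rm Im}[\zeta-\ln(1+\zeta)]$. Treating $|\zeta|\le1/2$ and $|\zeta|>1/2$ separately gives $1-\cos(\Theta-l\phi)\le(l^2/2+32)|\zeta|^4$. We bound the local loss by 1 for $\rho<\rho_0$, and by $2(1-{\rm Re}\langle0|\psi_l\rangle)$ elsewhere. On integrating over $z$, the phase error contributes $O(1)$ and the region $|\xi|<\rho_0<\rho$ contributes $O(l)$. The total is at most $\pi\rho_0^2+O(l)$. Letting $l\to\infty$ and then $\delta\to0$ completes the proof.

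We have not shown that $C_l$ itself is attainable for $l\ge3$. The recursion after Eq.~(\ref{chi}) can then call for a direct coupling of charges that differ by three, which an ${\rm LG}^1_0$/G pair does not provide. The lower bounds also do not restrict slow protocols \cite{nandi04,mukherjee,singh26}, in which atoms have time to leave the axis. Likewise, our fidelity refers to an imprinted vortex, before the interactions reshape its core.

In summary, fast transfer of OAM to an atomic cloud has a diffraction limit set by the impulse of the light and the density on the axis. For charges 1 and 2 we have found this limit, for both efficiency and fidelity, together with pulse sequences that reach it. The mode mismatch that restricts a single pulse is thereby reduced to a loss that falls as the inverse square of the pulse area.

\begin{thebibliography}{99}
\bibitem{footnote1} The condition on $\sigma$ is automatic when $h$ is built from a fixed finite set of spatial profiles with bounded first and second derivatives. Equivalence of norms on their span, modulo constants, then gives $\sigma=O(\tau)$.
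\bibitem{footnote2} For $\nu=1/2$, use $\int_0^\infty\sin^2x\,dx/(x^2+y^2)=\pi(1-e^{-2y})/4y$ to obtain $4\pi\int_0^\infty y\,dy/(e^{2y}-1)=\pi^3/6$. For integer $l$, the function $xF_lH_l^{(1)}/J_l$ is analytic in the upper half plane and $O(|x|^{-2})$ at infinity. Its values at $\pm x$ add to $2xF_l$. Hence $2\int_0^\infty F_l\,x\,dx$ is the limit of its integral over a small counterclockwise upper semicircle about 0. There $F_l=1+O(x^{2l})$, and the Wronskian relation $(H_l^{(1)}/J_l)'=2i/(\pi xJ_l^2)$ gives $H_l^{(1)}/J_l=-(i/\pi)\sum_kd_kx^{-2k}/k+O(\ln x)$. The terms with $k\ge2$ integrate to zero, and the term $k=1$ gives $d_1$.
\bibitem{footnote3} The function $1-F_{1/2}(\pi z)$ is Beurling's odd interpolant of the sign function, called $H(z)$ in Ref.~\cite{vaaler85}. Equation~(\ref{sumrule}) is a one-sided approximation argument of the kind developed in Ref.~\cite{extremal}. For $\nu=1$ it corresponds to the classical fact that a uniform pupil maximizes the central intensity at fixed power.
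\bibitem{footnote4} Equation~(\ref{finite}) lies below $4\pi n_0/\tau^2$ by a relative amount of order $1/N$. This is consistent with Eq.~(\ref{main1}), which is an asymptotic statement.
\end{thebibliography}

\end{document}
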